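# A short proof of the Ankirchner–Hobson–Strack embedding theorem for diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ankirchner, Hobson and Strack extended Bass's solution of the Skorokhod embedding problem to one-dimensional diffusions, and characterised the laws that can be embedded in integrable time. We give a short proof of both results. The construction is verified by one application of Itô's formula to the given diffusion. The characterisation follows from Fatou's lemma after a linear function is subtracted from Feller's test function. We also treat a singularity at time zero, which can occur for targets with only a first moment and is not covered by the original argument.

## 1. The theorem

Let $I=(l,r)$ with $-\infty\le l<m<r\le\infty$. Let $\eta:I\to(0,\infty)$ be Borel, with $\eta^{-2}$ locally integrable. Let $M$ solve
$$dM_s=\eta(M_s)\,dW_s,\qquad M_0=m,$$
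with absorption at $\zeta=\inf\{s:M_s\notin I\}$. This is the setting of [1]. A diffusion with drift reduces to it through its scale function, which does not affect stopping times.

We use only that $M$ is a continuous local martingale, constant after $\zeta$, with $d\langle M\rangle_s=\eta(M_s)^2ds$ before $\zeta$. The filtration may be any one with these properties and the usual conditions. In particular, it may be the usual augmentation of the natural filtration of $M$.

An *embedding* of a law $\nu$ on $\mathbb R$ is a stopping time $\tau\le\infty$ such that $M_\tau=\lim_{s\to\infty}M_{s\wedge\tau}$ exists and has law $\nu$. It is *minimal* if every embedding $\sigma\le\tau$ of $\nu$ equals $\tau$ a.s. We call a stopping time $\tau$ *UI* if $M_{\cdot\wedge\tau}$ is a uniformly integrable martingale.

**The expected time.** Put
$$q(x)=\int_m^x\!\int_m^y\frac{2}{\eta(z)^2}\,dz\,dy$$
on the closure $\bar I$ of $I$ in $\mathbb R$, and $q=\infty$ elsewhere. This function is convex and lower semicontinuous, and it is positive except at $m$. Hence
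$$\kappa_\pm=\lim_{x\to\infty}q(\pm x)/x\in(0,\infty].$$
If $\nu$ has a finite mean $\bar\nu$, put
$$V(\nu)=\int q\,d\nu+\kappa_+(m-\bar\nu)^++\kappa_-(\bar\nu-m)^+,$$
where $\infty\cdot0=0$. Otherwise put $V(\nu)=\infty$.

**The stopping time.** Suppose that $\nu$ is carried by $\bar I$, has mean $m$, and is not a point mass. Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$. Let $h=F_\nu^{-1}\circ\Phi$, so that $h$ is nondecreasing and $h(Z)\sim\nu$. Set
$$b(t,x)=\mathbb E\,h(x+\sqrt{1-t}\,Z),\qquad J=(h(-\infty),h(\infty))\subset I.$$
For $0<t<1$, the map $b(t,\cdot)$ is an increasing diffeomorphism of $\mathbb R$ onto $J$ (see Section 4). Call its inverse $B(t,\cdot)$, and put $a(t,y)=b_x(t,B(t,y))$. The equation of [1] is
$$\delta'(t)=\frac{a(t,M_{\delta(t)})^2}{\eta(M_{\delta(t)})^2},\qquad\delta(0)=0.\tag{1}$$
A solution is a locally absolutely continuous function $\delta:[0,1)\to[0,\infty)$ that satisfies (1) almost everywhere and has $M_{\delta(t)}\in J$ for all $t$. We write $\delta(1)=\lim_{t\uparrow1}\delta(t)$.

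**Theorem.**

**(A)** *Let $\nu$ be carried by $\bar I$, have mean $m$, and not be a point mass. For almost every path of $M$, equation (1) has exactly one solution, and each $\delta(t)$ is a stopping time. Moreover, $\delta(1)$ is a minimal, UI embedding of $\nu$, and*
$$\mathbb E\,\delta(1)=\int q\,d\nu\le\infty.$$

**(B)** *Let $\nu$ be any law on $\mathbb R$. Every embedding $\tau$ of $\nu$ satisfies $\mathbb E\tau\ge V(\nu)$. If $V(\nu)<\infty$, equality is attained by the following embedding $\delta^*$: wait until $M$ hits $\bar\nu$, then apply (A) from there, or stop at once if $\nu$ is a point mass.*

*In particular, $\nu$ has an integrable embedding if and only if $V(\nu)<\infty$.*

### Previous proofs

The Brownian construction is due to Bass [4]. Part (A) contains Theorems 1–3 of Ankirchner, Hobson and Strack [1]. Part (B) contains their Theorem 4, Proposition 4 and Lemma 4. The exact value $V(\nu)$ in the non-centred case is due to Hobson [8].

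The proof of (A) in [1] compares a time change of $M$ with an auxiliary Brownian martingale. It uses Bass's regularity lemma and uniqueness in law for an auxiliary SDE, obtained from the Yamada–Watanabe theorem. A second comparison of laws excludes explosion, and Monroe's theorem [9] gives minimality.

For necessity in the non-centred case, [1] passes to a minimal embedding and changes time to Brownian motion. It then uses the Cox–Hobson theory of non-centred minimal embeddings [6] and a theorem of Azéma, Gundy and Yor [3]. Hobson [8] instead approximates $\nu$ by compactly supported laws and shortens an arbitrary embedding by Root barriers, using compactness of the space of barriers. He also allows general speed measures and shows that every minimal embedding has mean $V(\nu)$. We do not reprove those additions, or the separate criteria in [1] for finite and bounded embeddings.

### What is new

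The contribution is the proof.

1. The lower bound in (B) is Fatou's lemma for $q(x)-c(x-m)$, optimised over $c$. This treats centred, non-centred and non-integrable targets together, with no minimal embeddings or barriers.
2. In (A), Itô's formula shows that $B(\Delta,M)$, where $\Delta=\delta^{-1}$, is a martingale with quadratic variation $\Delta$. This one fact gives non-explosion, the embedded law and uniform integrability. No auxiliary SDE or uniqueness in law is needed.
3. If $\nu$ has only a first moment, (1) can be singular at $t=0$. Section 5 supplies the limiting argument that this requires. It is not needed if $\nu$ has a moment of some order $p>1$.

We use none of the results quoted above. The tools are Itô's formula, optional stopping and martingale convergence, as in [10], together with the Picard–Lindelöf theorem.

Two ingredients are retained from earlier work. Picard iteration for the inverse clock comes from [4, 1], and the Fatou–Jensen argument in Lemma 1 is standard and appears in [1]. Under smoothness assumptions, Lipschitz systems for the clock and the auxiliary Brownian motion are used in [7, 2] to show that a previously constructed weak solution is strong.

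## 2. Wald's identity

Let
$$f(x)=\sqrt{1+x^2},\qquad A_s=\tfrac12\int_0^sf''(M)\,d\langle M\rangle.$$
The function $f$ is convex and 1-Lipschitz, and $A$ is strictly increasing on $[0,\zeta)$.

Choose compact intervals $K_n\uparrow I$ containing $m$. Let $T_n$ be the minimum of $n$ and the exit time from $K_n$, so that $T_n\uparrow\zeta$. Itô's formula applies to $q$ because $q'$ is locally absolutely continuous on $I$ [10, Ch. VI, §1]. Thus, for every stopping time $\sigma$,
$$\mathbb EM_{\sigma\wedge T_n}=m,\qquad
\mathbb E\,q(M_{\sigma\wedge T_n})=\mathbb E[\sigma\wedge T_n],\qquad
\mathbb Ef(M_{\sigma\wedge T_n})-f(m)=\mathbb EA_{\sigma\wedge T_n}.\tag{2}$$

**Lemma 1.**

(i) *Almost surely, the path of $M$ is not contained in a compact subset of $I$.*

(ii) *If $\sigma\le\zeta$ is UI, then $\mathbb E\sigma=\mathbb E\,q(M_\sigma)$ and $\mathbb EA_\sigma=\mathbb Ef(M_\sigma)-f(m)$. Moreover, $\sigma$ is a minimal embedding of the law of $M_\sigma$.*

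*Proof.* (i) By (2), the exit time from $K_k$ has mean at most $\max_{K_k}q<\infty$.

(ii) We have $M_{\sigma\wedge T_n}=\mathbb E[M_\sigma\mid\mathcal F_{\sigma\wedge T_n}]$. Jensen's inequality gives $\mathbb E\,q(M_{\sigma\wedge T_n})\le\mathbb E\,q(M_\sigma)$, and Fatou's lemma gives the reverse inequality in the limit. The same holds for $f$, so both identities follow from (2).

If $\sigma'\le\sigma$ embeds the same law, then $\sigma'$ is also UI. Hence $\mathbb EA_{\sigma'}=\mathbb EA_\sigma<\infty$, which forces $\sigma'=\sigma$ a.s. ∎

## 3. Proof of (B), given (A)

For $c\in\mathbb R$ let $g_c(x)=q(x)-c(x-m)$. By (2),
$$\mathbb E\,g_c(M_{\sigma\wedge T_n})=\mathbb E[\sigma\wedge T_n].\tag{3}$$

**Lower bound.** Let $\tau$ embed $\nu$, with $\mathbb E\tau<\infty$. If $-\kappa_-<c<\kappa_+$, then $g_c$ tends to $+\infty$ at both ends of $\mathbb R$, so it is bounded below. Since $M_{\tau\wedge T_n}\to M_\tau$, Fatou's lemma in (3) gives
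$$\int g_c\,d\nu\le\mathbb E\tau.$$
The case $c=0$ shows that $\nu$ has a finite mean, because $q$ grows at least linearly. Therefore
$$\int q\,d\nu+c\,(m-\bar\nu)\le\mathbb E\tau\qquad(-\kappa_-<c<\kappa_+).$$
The supremum of the left side over $c$ is $V(\nu)$.

**Attainment.** Let $V(\nu)<\infty$, so that $\nu$ is carried by $\bar I$. If $\bar\nu=m$, the claim is (A), or is trivial for a point mass. By symmetry we may assume $\bar\nu<m$.

Then $\kappa_+<\infty$, so $r=\infty$, and the hitting time $H$ of $\bar\nu$ satisfies $H\le\zeta$. The convex function $g_{\kappa_+}$ has slope $0$ at $+\infty$, so it is nonincreasing. Since $M\ge\bar\nu$ up to time $H$, (3) gives
$$\mathbb EH\le g_{\kappa_+}(\bar\nu)=q(\bar\nu)+\kappa_+(m-\bar\nu).$$
The right side is finite by Jensen's inequality, and equals $V(\nu)$ if $\nu$ is a point mass.

Otherwise $\bar\nu\in I$. The process $M_{H+\cdot}$ satisfies our hypotheses in the filtration $(\mathcal F_{H+s})$, with $q$ replaced by $q$ minus its tangent at $\bar\nu$. By (A), it embeds $\nu$ in mean time $\int q\,d\nu-q(\bar\nu)$. Adding the two means gives $\mathbb E\delta^*\le V(\nu)$. ∎

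## 4. Proof of (A): the construction

**The function $b$.** Locally uniformly in $(t,x)\in(0,1)\times\mathbb R$, the $N(x,1-t)$ density at $z$ and each of its $(t,x)$-derivatives are $O(\varphi(z))$. Since $h\varphi$ is integrable, $b$ is smooth there and $b_t+\frac12b_{xx}=0$. As $h$ is nondecreasing and not constant,
$$b_x(t,x)=(1-t)^{-1/2}\,\mathbb E\big[Z\big(h(x+\sqrt{1-t}\,Z)-h(x)\big)\big]>0.$$
Monotone convergence gives $b(t,\pm\infty)=h(\pm\infty)$. So $B$ is well defined and smooth on $D=(0,1)\times J$, with $B_y=1/a$. Differentiating $b(t,B(t,y))=y$ turns the heat equation into
$$B_tB_y^2+\tfrac12B_{yy}=0.\tag{4}$$

**The equation.** Let $S\le\zeta$ be the exit time of $M$ from $J$. Solutions of (1) take values in $[0,S)$, where $\langle M\rangle$ has the positive density $\eta(M)^2$. For increasing $\delta$ with values in $[0,S)$, a change of variables shows that the differential equation in (1) is equivalent to
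$$d\langle M\rangle_{\delta(t)}=a(t,M_{\delta(t)})^2\,dt.\tag{5}$$
Solutions of (5) are continuous and strictly increasing. In terms of the inverse $\Delta=\delta^{-1}$, (5) reads
$$d\Delta_s=B_y(\Delta_s,M_s)^2\,d\langle M\rangle_s.\tag{6}$$
With $\langle M\rangle$ as the time variable, (6) is an ordinary differential equation. Its right side is continuous and locally Lipschitz in $\Delta$ as long as $(\Delta,M)\in D$.

**Lemma 2.** *Let $0<\varepsilon<1$. Let $\rho$ be a bounded stopping time up to which $M$ stays in a fixed compact subset of $J$. Almost surely, (5) has a unique solution $\delta=\delta^{\rho,\varepsilon}$ on $[\varepsilon,1)$ with $\delta(\varepsilon)=\rho$. For $\varepsilon\le t\le1$, $\delta(t)$ is a UI stopping time, and*
$$M_{\delta(t)}\overset{d}{=}b\big(t,\,B(\varepsilon,M_\rho)+\sqrt{t-\varepsilon}\,Z\big),\tag{7}$$
*where $Z$ is independent of $M_\rho$.*

*Proof.* By the Picard–Lindelöf theorem, (6) has a unique maximal solution with $\Delta_\rho=\varepsilon$, defined on some interval $[\rho,\tau)$. If the coefficient is cut off outside a compact subset of $D$, the Picard iterates are adapted and converge. Exhausting $D$ by compact sets shows that $\Delta$ is adapted and $\tau$ is a stopping time.

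Put $U_s=B(\Delta_s,M_s)$ on $[\rho,\tau)$. By Itô's formula, (6) and (4),
$$dU=B_y\,dM+\big(B_tB_y^2+\tfrac12B_{yy}\big)\,d\langle M\rangle=B_y\,dM,
\qquad d\langle U\rangle=d\Delta.$$
Since $\Delta<1$, the martingale $U-U_\rho$ is bounded in $L^2$. So $(\Delta_s,U_s)$ has a finite limit $(\Delta_\tau,U_\tau)$ as $s\uparrow\tau$.

On $\{\Delta_\tau<1\}$, the path $(\Delta,M)=(\Delta,b(\Delta,U))$ stays in a compact subset of $D$. Maximality then forces $\tau=\infty$, so this event is null by Lemma 1(i). Hence $\Delta$ increases to $1$. Its inverse $\delta$ is the required unique solution, $\delta(1)=\tau$, and each $\delta(t)$ is a stopping time.

For real $\theta$, the process $\exp(i\theta U+\frac12\theta^2\Delta)$ is a bounded martingale on $[\rho,\tau]$. By optional stopping, for every stopping time $\sigma$ with $\rho\le\sigma\le\delta(t)$,
$$\operatorname{Law}(U_{\delta(t)}\mid\mathcal F_\sigma)=N(U_\sigma,\,t-\Delta_\sigma).$$
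Taking $\sigma=\rho$ proves (7) for $t<1$.

Now take $t=1$. Since $U_\rho$ is bounded, $h(U_\tau)$ is integrable, and
$$\mathbb E[h(U_\tau)\mid\mathcal F_\sigma]=b(\Delta_\sigma,U_\sigma)=M_\sigma\quad\text{on }\{\sigma<\tau\}.$$
Put $\sigma=\delta(u)$ and let $u\uparrow1$. As $U_\tau=\lim_uU_{\delta(u)}$, martingale convergence gives $M_\tau=h(U_\tau)$. This proves (7) for $t=1$. It also gives $\mathbb E[M_\tau\mid\mathcal F_\sigma]=M_\sigma$ whenever $\rho\le\sigma\le\tau$. Since $M$ is bounded up to $\rho$, the time $\tau$ is UI, and so is every $\delta(t)$. ∎

**Conclusion when $\nu$ has a moment of order $p>1$.** By Hölder's inequality, the properties of $b$ above extend to $-t_0<t<1$ for some $t_0>0$. The proof of Lemma 2 then applies with $\varepsilon=\rho=0$. Since $B(0,m)=0$, (7) gives $M_{\delta(1)}\overset d=h(Z)\sim\nu$. Lemma 1(ii) gives minimality and the mean. This proves (A) for such $\nu$.

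## 5. Proof of (A): targets with only a first moment

In general one cannot take $\varepsilon=0$. For example, let $h(z)=z^{-2}e^{z^2/2}$ for $z\ge2$, and $h(z)=h(2)$ for $z<2$. Then $h(Z)$ is integrable, but $b(0,x)=\infty$ for $x>0$, and $b_x(t,0)\to\infty$ as $t\downarrow0$. The proof of [1, Lemma 2] uses local boundedness of $b_x$ up to $t=0$, so it does not cover this law. We let $\varepsilon\downarrow0$ instead, always along the sequence $1/k$.

**An estimate.** For $0<t\le1$ put $X_t=b(t,\sqrt t\,Z)$. Then $X_1\sim\nu$, and $X_t\in J$ for $t<1$. For a Brownian motion $W$, the variable $X_t$ has the law of $\mathbb E[h(W_1)\mid\mathcal F^W_t]$. Hence $\mathbb EX_t=m$, and $X_t\to m$ in $L^1$ as $t\downarrow0$.

Fix $t$. For $\varepsilon<t$ write
$$Y^x=b(t,x+\sqrt{t-\varepsilon}\,Z),\qquad w_\varepsilon=\mathbb E|Y^0-X_t|.$$
The function $b(t,\cdot)$ is monotone, so it is continuous almost everywhere and $|Y^0|\le|b(t,0)|+|X_t|$. By dominated convergence, $w_\varepsilon\to0$.

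Also $Y^x-Y^0$ has constant sign (compare the Lipschitz–Markov property in [5]), and $\mathbb EY^x=b(\varepsilon,x)$. Therefore
$$\mathbb E|Y^x-Y^0|=|b(\varepsilon,x)-\mathbb EY^0|\le|b(\varepsilon,x)-m|+w_\varepsilon.$$
Take $x=B(\varepsilon,M_\rho)$. By (7), $M_{\delta^{\rho,\varepsilon}(t)}$ has the law of a variable $Y$ satisfying
$$\mathbb E|Y-X_t|\le\mathbb E|M_\rho-m|+2w_\varepsilon.\tag{8}$$

Two solutions of (5) that meet at a positive time coincide afterwards, so solutions preserve their order. Consequently, as $\varepsilon\downarrow0$, $\delta^{\rho,\varepsilon}(t)$ increases to a stopping time $\delta^\rho(t)\le S$. Since $f$ is 1-Lipschitz, Lemma 1(ii), (8) and monotone convergence give
$$\big|\mathbb EA_{\delta^\rho(t)}-\mathbb Ef(X_t)+f(m)\big|\le\mathbb E|M_\rho-m|.\tag{9}$$

**Existence.** Take $\rho=0$ and write $\delta=\delta^0$. By (8), the variables $M_{\delta^{0,\varepsilon}(t)}$ are uniformly integrable and converge in law to $X_t$. Their conditional expectations $M_{s\wedge\delta^{0,\varepsilon}(t)}$ are then uniformly integrable jointly in $s$ and $\varepsilon$. Letting $\varepsilon\downarrow0$ shows that
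$$\delta(t)\text{ is UI and }M_{\delta(t)}\overset d=X_t\qquad(0<t\le1).$$

For $t<1$ we get $M_{\delta(t)}\in J$, so the path of $M$ on $[0,\delta(t)]$ lies in a compact subset of $J$. By Lemma 1(i), $\delta(t)$ is finite, and so $\delta(t)<S$. For $0<u<t<1$, bounded convergence on each path now lets us pass to the limit in
$$\langle M\rangle_{\delta^{0,\varepsilon}(t)}-\langle M\rangle_{\delta^{0,\varepsilon}(u)}
=\int_u^ta\big(v,M_{\delta^{0,\varepsilon}(v)}\big)^2\,dv.$$
Thus $\delta$ solves (5) on $(0,1)$.

By (9), $\mathbb EA_{\delta(t)}=\mathbb Ef(X_t)-f(m)$, which tends to $0$ as $t\downarrow0$. Hence $\delta(0+)=0$, and $\delta$ solves (1). Exchanging two suprema gives $\delta(1)=\lim_{t\uparrow1}\delta(t)$. This time is UI and embeds $X_1\sim\nu$. Lemma 1(ii) gives its minimality and its mean.

**Uniqueness.** Let $\rho_n>0$ be the minimum of $1/n$ and the exit time of $M$ from a fixed compact neighbourhood of $m$ in $J$. Then $\mathbb E|M_{\rho_n}-m|\to0$.

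Any solution $\tilde\delta$ of (1), adapted or not, satisfies $0\le\tilde\delta(\varepsilon)\le\rho_n$ for small $\varepsilon$. Since solutions preserve their order,
$$\delta(t)\le\tilde\delta(t)\le\gamma(t):=\inf_n\delta^{\rho_n}(t).$$
By (9), $\mathbb EA_{\gamma(t)}\le\mathbb EA_{\delta(t)}<\infty$. Hence, almost surely, $\gamma(t)=\delta(t)$ for all rational $t\in(0,1)$. By continuity, $\tilde\delta=\delta$. This completes the proof of (A), and of the theorem. ∎
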